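# Dual atomicity of clone lattices: Gavrilov's problem in ZFC, and singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that on every infinite set of regular cardinality, in particular on ℕ, some proper clone is contained in no maximal clone. This answers Gavrilov's question of 1959 without the continuum hypothesis used by Goldstern and Shelah. In the opposite direction, we prove in ZFC that on a set of singular strong limit cardinality every proper clone is contained in a maximal clone. For sets of size $\aleph_\omega$ the question is independent of ZFC. We also exhibit an $F_\sigma$ clone on ℕ that lies in a maximal clone if and only if there is a Q-point.

## 1. Introduction

A *clone* on a set $X$ is a set of finitary operations on $X$ that contains the projections and is closed under composition. The clones form a lattice $\mathrm{Cl}(X)$, whose largest element is the set $\mathcal O_X$ of all operations. A clone is *proper* if it differs from $\mathcal O_X$, and *maximal* (or precomplete) if it is maximal among proper clones.

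The lattice is *dually atomic* if every proper clone is contained in a maximal one. This is exactly the condition under which maximal clones give a completeness criterion: a set of operations generates $\mathcal O_X$ if and only if it lies in no maximal clone.

### Previous results

For finite $X$ the lattice is dually atomic. Gavrilov [1] asked in 1959 whether this also holds for countable $X$. The question for arbitrary infinite sets is Problem P8 of Pöschel and Kalužnin [8]. Goldstern [2] used descriptive set theory to study coatoms in intervals of $\mathrm{Cl}(\mathbb N)$.

The best previous results are due to Goldstern and Shelah. They proved that $\mathrm{Cl}(X)$ is not dually atomic in the following cases:

- $X$ is countably infinite and CH holds [4]. They remark that less than full CH suffices.
- $|X|=\kappa$ is regular and uncountable, and $2^\kappa=\kappa^+$ [5].

The survey of Goldstern and Pinsker [3, §3.2] poses two remaining problems. The first is also recorded as open in [5].

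1. Is it provable in ZFC that there is any set whose clone lattice is not dually atomic?
2. Is $\mathrm{Cl}(X)$ dually atomic when $|X|$ is singular? Is either answer at least consistent?

### New results

All theorems below are theorems of ZFC. We write $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** If $|X|$ is an infinite regular cardinal, then $\mathrm{Cl}(X)$ is not dually atomic. In particular, $\mathrm{Cl}(\mathbb N)$ is not dually atomic.

**Theorem B.** If $|X|$ is a singular strong limit cardinal, for example $\beth_\omega$, then $\mathrm{Cl}(X)$ is dually atomic.

To my knowledge, Theorem B gives the first infinite sets known, even consistently, to have a dually atomic clone lattice. Together, the two theorems give a classification under GCH.

**Corollary.** Assume GCH. Then $\mathrm{Cl}(X)$ is dually atomic if and only if $X$ is finite or $|X|$ is singular.

The strong limit hypothesis cannot be dropped from Theorem B.

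**Theorem C.** Assume Martin's Axiom. Let $X$ be uncountable, and suppose there is a family of fewer than $\mathfrak c$ countable subsets of $X$ such that every countable subset of $X$ is contained in one of them. Then $\mathrm{Cl}(X)$ is not dually atomic.

Consequently, if ZFC is consistent, the statement "$\mathrm{Cl}(\aleph_\omega)$ is dually atomic" is independent of ZFC.

The last theorem returns to the definable clones of [2]. Let $\mathcal B$ be the set of operations $f$ on $\mathbb N$ for which there is a constant $c$ with $f(\vec x)\le\max\vec x+c$ for all $\vec x$. This is an $F_\sigma$ clone.

**Theorem D.** $\mathcal B$ is contained in a maximal clone if and only if there is a Q-point.

Q-points exist under CH, and there are none in Laver's model [7]. So ZFC does not decide whether this explicit clone lies in a maximal clone.

The use of clones defined by growth conditions comes from [4, 5]. Those papers use creature constructions to obtain detailed order information about the interval above their clone. We do not obtain such information. Instead, we attach to each function $g$ in a dominating family a function $f$ with the following property: any clone above ours that generates $f$ with the help of $g$ already contains $g$.

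## 2. Preliminaries

We write $\langle F\rangle$ for the clone generated by $F$. For $R\subseteq X^J$, we write $\mathrm{Pol}(R)$ for the clone of operations that preserve $R$ when applied coordinatewise. We call a proper clone an **orphan** if it is contained in no maximal clone.

Parts (a) and (b) of the next lemma are classical. Part (a) goes back to Sierpiński [9].

**Lemma 1.** Let $X$ be infinite.

(a) If $p:X^2\to X$ is injective, then every operation lies in $\langle\{p,u\}\rangle$ for some unary $u$.

(b) If $D$ is a proper clone and $\langle D\cup F\rangle=\mathcal O_X$ for a finite set $F$, then $D$ is contained in a maximal clone. In particular, no such $D$ contains an orphan.

(c) If $C$ is an orphan and $|F|\le|X|$, then $\langle C\cup F\rangle$ is an orphan.

*Proof.* (a) Iterating $p$ gives an injection $p_n:X^n\to X$, and every $n$-ary operation has the form $u\circ p_n$.

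(b) Since $F$ is finite and $F\not\subseteq D$, Zorn's lemma gives a clone above $D$ that is maximal among the clones not containing $F$. Every strictly larger clone contains $D\cup F$, so equals $\mathcal O_X$.

(c) It suffices to show that $\langle C\cup F\rangle$ is proper. Fix $a\in X$ and let $A=\{u(a):u\in C\text{ unary}\}$. Then $a\in A$ and $C\subseteq\mathrm{Pol}(A)$.

Suppose there is $b\in X\setminus A$. Then $\mathrm{Pol}(A)$ is proper. Given any operation $f$, let $f'(\vec x,y)$ be $f(\vec x)$ if $y=b$, and $a$ otherwise. Then $f'\in\mathrm{Pol}(A)$ and $f(\vec x)=f'(\vec x,b)$. So $\mathrm{Pol}(A)$ and the constant $b$ generate $\mathcal O_X$, contradicting (b). Hence $A=X$, and $C$ together with the constant $a$ generates all constants.

By (a), choose an injective binary $p$ and unary operations $u_b$ ($b\in X$) that together generate every member of $F$. Put $w(b,x)=u_b(x)$. Then $F$ lies in the clone generated by $C$, $p$, $w$ and the constant $a$. This clone is proper by (b). ∎

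## 3. Regular cardinals: proof of Theorem A

In this section $X=\kappa$ is an infinite regular cardinal. The case $\kappa=\omega$ is included.

### 3.1. Growth functions

A *growth function* is a nondecreasing $g:\kappa\to\kappa$ with $g(x)>x$ for all $x$. For an $n$-ary operation $f$, put
$$f^+(x)=\sup\big(\{x\}\cup f\big[[0,x]^n\big]\big)+1 .$$
By regularity, $f^+$ is a growth function, and $f(\vec x)\le f^+(\max\vec x)$.

Let $\mathcal M$ be the clone of all $f$ with $f(\vec x)\le\max\vec x$ for all $\vec x$. As observed in [4], **every clone containing $\mathcal M$ is downward closed** in the pointwise order. Indeed, if $f\le h$, then $f(\vec x)=F(\vec x,h(\vec x))$, where $F(\vec x,y)=\min(f(\vec x),y)$ belongs to $\mathcal M$.

A family of functions $\kappa\to\kappa$ is *dominating* if every function $\kappa\to\kappa$ is pointwise below one of its members. Let $\mathfrak d_\kappa$ be the least size of a dominating family. Diagonalization gives $\mathfrak d_\kappa>\kappa$. By downward closure, a clone containing $\mathcal M$ and a dominating family equals $\mathcal O_\kappa$.

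We will use the following standard fact.

> $(*)$ If $\mathcal U$ is a family of fewer than $\mathfrak d_\kappa$ functions $\kappa\to\kappa$, there is a growth function $f$ such that $\{x:f(x)>u(x)\}$ is unbounded for every $u\in\mathcal U$.

To see this, note that there are fewer than $\mathfrak d_\kappa$ functions $\max(u,\gamma)$ with $u\in\mathcal U$ and $\gamma<\kappa$. Choose a growth function $f$ that is below none of them. If $f(x)\le u(x)$ held for all $x\ge x_0$, we would have $f\le\max(u,f(x_0))$.

### 3.2. A criterion for being an orphan

The *escape set* of an $n$-ary operation $f$ is
$$\mathrm{Esc}(f)=\{z<\kappa: f(\vec x)>z\text{ for some }\vec x\in[0,z]^n\}.$$
For a proper ideal $I$ of subsets of $\kappa$, let
$$K(I)=\{f\in\mathcal O_\kappa:\mathrm{Esc}(f)\in I\}.$$
Members of $\mathcal M$ have empty escape sets, and
$$\mathrm{Esc}\big(f(h_1,\dots,h_n)\big)\subseteq\mathrm{Esc}(f)\cup\mathrm{Esc}(h_1)\cup\dots\cup\mathrm{Esc}(h_n).$$
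So $K(I)$ is a clone containing $\mathcal M$. It is proper, because the escape set of $x\mapsto x+1$ is $\kappa$.

Let $g$ and $f$ be growth functions. A *$g$-chain* is a finite sequence $x_0,\dots,x_k$ with $g(x_i)\le x_{i+1}$ for all $i<k$. Subsequences of $g$-chains are $g$-chains. For $k\ge1$, define a family of "sparse" sets by
$$\mathrm{Sp}_k(g,f)=\{S\subseteq\kappa:\text{ every $g$-chain }x_0,\dots,x_k\text{ in $S$ satisfies }f(x_0)\le x_k\}.$$
This family is closed under subsets and contains all sets with at most $k$ elements. Also $\mathrm{Sp}_k(g,f)\subseteq\mathrm{Sp}_{k+1}(g,f)$.

**Lemma 2.** Let $I$ be a proper ideal with $\mathrm{Sp}_k(g,f)\subseteq I$ for all $k$. If $D\supseteq K(I)$ is a clone and $f\in\langle D\cup\{g\}\rangle$, then $g\in D$.

*Proof.* There are a finite $H\subseteq D$ and $d\ge1$ such that $f$ is given by a one-variable term of depth at most $d$ over $H\cup\{g\}$. Put
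$$S=\{x: h(\vec y)<g(x)\text{ for all $h\in H$ and all tuples $\vec y$ from }[0,x]\},$$
$$T=\bigcup_{x\in S}[x,g(x)).$$

We claim that $T\in\mathrm{Sp}_{2d}(g,f)$. Let $z_0,\dots,z_{2d}$ be a $g$-chain in $T$, and choose $x_i\in S$ with $x_i\le z_i<g(x_i)$. Let $i\le 2d-2$. Since $g(z_i)\le z_{i+1}<g(x_{i+1})$ and $g$ is nondecreasing, we have $z_i<x_{i+1}$. So for $h\in H$ and every tuple $\vec y$ from $[0,z_i]$,
$$h(\vec y)<g(x_{i+1})\le g(z_{i+1})\le z_{i+2}.$$
The function $g$ also maps $[0,z_i]$ into $[0,z_{i+2}]$. By induction on $j\le d$, a term of depth at most $j$ has value at most $z_{2j}$ at the argument $z_0$. Hence $f(z_0)\le z_{2d}$, which proves the claim. In particular, $T\in I$.

Let $u(x)=g(x)$ for $x\in S$, and $u(x)=x$ otherwise. Then $\mathrm{Esc}(u)\subseteq T$, so $u\in K(I)\subseteq D$.

For each $h\in H$ and $x<\kappa$, choose a tuple $\vec y_h(x)$ from $[0,x]$, with $h(\vec y_h(x))\ge g(x)$ if such a tuple exists. The coordinate functions of $\vec y_h$ lie in $\mathcal M$, so $v_h(x)=h(\vec y_h(x))$ defines a member of $D$. If $x\notin S$, then $v_h(x)\ge g(x)$ for some $h\in H$.

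Thus $g$ is below the pointwise maximum of $u$ and the finitely many $v_h$. By downward closure, $g\in D$. ∎

**Corollary 3.** Let $I$ be a proper ideal and $\mathcal G$ a dominating family of growth functions. Suppose that for each $g\in\mathcal G$ there is a growth function $f$ with $\mathrm{Sp}_k(g,f)\subseteq I$ for all $k$. Then $K(I)$ is an orphan.

*Proof.* Suppose $D\supseteq K(I)$ is maximal. Since $D$ is proper and contains $\mathcal M$, some $g\in\mathcal G$ is not in $D$. By maximality, $\langle D\cup\{g\}\rangle=\mathcal O_\kappa$ contains the corresponding $f$. Lemma 2 gives $g\in D$, a contradiction. ∎

### 3.3. Construction of the ideal

A nonempty family $\mathcal A\subseteq\mathcal P(\kappa)$ has *finite character* if a set belongs to $\mathcal A$ exactly when all its finite subsets do. Examples are $\mathrm{Sp}_k(g,f)$, and $\mathcal P(T)$ for any $T\subseteq\kappa$.

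A collection $\mathfrak S$ of families of finite character is **admissible** if no final segment $[x,\kappa)$, $x<\kappa$, is covered by finitely many sets from $\bigcup\mathfrak S$. In that case $\bigcup\mathfrak S$ generates a proper ideal. The empty collection is admissible, and so is the union of a chain of admissible collections.

Let $\sigma=(\mathcal A_1,\dots,\mathcal A_m)$ be a finite sequence from $\mathfrak S$, with repetitions allowed. Call a set *$\sigma$-small* if it is contained in $A_1\cup\dots\cup A_m$ for some $A_i\in\mathcal A_i$. Otherwise call it *$\sigma$-large*. Large sets are nonempty.

**Lemma 4.** If $\mathfrak S$ is admissible, then for every such $\sigma$ and every $x<\kappa$ there is a finite $\sigma$-large subset of $[x,\kappa)$.

*Proof.* If $m=0$, take $\{x\}$. Let $m\ge1$, and suppose every finite $E\subseteq[x,\kappa)$ is $\sigma$-small. For each such $E$, consider the colourings $\chi:[x,\kappa)\to\{1,\dots,m\}$ with $E\cap\chi^{-1}(i)\in\mathcal A_i$ for all $i$. They form a nonempty closed subset of the compact space $\{1,\dots,m\}^{[x,\kappa)}$.

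These closed sets decrease as $E$ increases, so they have a common element $\chi$. By finite character, $\chi^{-1}(i)\in\mathcal A_i$ for every $i$. This contradicts admissibility. ∎

**Lemma 5.** Let $\mathfrak S$ be admissible with $|\mathfrak S|<\mathfrak d_\kappa$, and let $g$ be a growth function. Then there is a growth function $f$ such that $\mathfrak S\cup\{\mathrm{Sp}_k(g,f):k\ge1\}$ is admissible.

*Proof.* Let $\sigma$ be a finite sequence from $\mathfrak S$, let $k\ge1$, and let $x<\kappa$. By Lemma 4, choose finite $\sigma$-large sets $E_0,\dots,E_{k^2}\subseteq[x,\kappa)$ with
$$g(\max E_i)\le\min E_{i+1}\qquad(i<k^2).$$
Put $u_{\sigma,k}(x)=\max E_{k^2}$. There are fewer than $\mathfrak d_\kappa$ functions $u_{\sigma,k}$. By $(*)$, some growth function $f$ exceeds each of them on an unbounded set.

Suppose the enlarged collection is not admissible. Then for some $y$, $\sigma$ and $k$, the segment $[y,\kappa)$ is covered by a $\sigma$-small set $A$ and sets $S_1,\dots,S_k\in\mathrm{Sp}_k(g,f)$. The same $k$ can serve both purposes because the families $\mathrm{Sp}_k(g,f)$ increase with $k$.

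Choose $x\ge y$ with $f(x)>u_{\sigma,k}(x)$, and consider the sets $E_i$ chosen for $\sigma,k,x$. Each $E_i$ has a point outside $A$. Picking one such point from each gives a $g$-chain of $k^2+1$ points in $S_1\cup\dots\cup S_k$. Some $S_j$ contains $k+1$ of them, say $x_0<\dots<x_k$. But
$$x_k\le u_{\sigma,k}(x)<f(x)\le f(x_0),$$
which contradicts $S_j\in\mathrm{Sp}_k(g,f)$. ∎

**Proof of Theorem A.** Let $\{g_\alpha:\alpha<\mathfrak d_\kappa\}$ be a dominating family of growth functions. We define an increasing sequence of admissible collections $\mathfrak S_\alpha$, for $\alpha\le\mathfrak d_\kappa$. Start with $\mathfrak S_0=\emptyset$ and take unions at limits. At successor steps, use Lemma 5 to put
$$\mathfrak S_{\alpha+1}=\mathfrak S_\alpha\cup\{\mathrm{Sp}_k(g_\alpha,f_\alpha):k\ge1\}$$
for a suitable $f_\alpha$. The lemma applies because $|\mathfrak S_\alpha|\le|\alpha|+\aleph_0<\mathfrak d_\kappa$.

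The ideal $I$ generated by $\bigcup\mathfrak S_{\mathfrak d_\kappa}$ is proper. By Corollary 3, $K(I)$ is an orphan. ∎

## 4. Singular strong limit cardinals: proof of Theorem B

Let $X=\kappa$ be a singular strong limit cardinal, and let $\lambda=\mathrm{cf}(\kappa)<\kappa$. Fix an increasing cofinal sequence $(\kappa_i)_{i<\lambda}$ in $\kappa$ with $\kappa_0\ge\lambda$. Let $\rho(x)$ be the least $i$ with $x<\kappa_i$.

Call a partial function $q$ from $\kappa$ to $\kappa$ *bounded* if $q\subseteq\gamma\times\gamma$ for some $\gamma<\kappa$. Since $\kappa$ is a strong limit, there are exactly $\kappa$ bounded partial functions. Enumerate them without repetition as $(q_a)_{a<\kappa}$, and call $a$ the *code* of $q_a$. Let $\mathrm{ev}(a,x)=q_a(x)$ if this is defined, and $\mathrm{ev}(a,x)=0$ otherwise.

Suppose that $C$ is an orphan. By Lemma 1(c), we may assume that $C$ contains $\rho$, $\mathrm{ev}$, all constants and an injective binary operation. Then every bounded partial function $q_a$ extends to a member of $C$, namely $x\mapsto\mathrm{ev}(a,x)$.

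**Claim 1.** Let $E\supseteq C$ be a clone such that every function $\lambda\to\kappa$ extends to a unary member of $E$. Then $E=\mathcal O_\kappa$.

*Proof.* For each unary operation $f$, choose a unary $s_f\in E$ such that $s_f(i)$ is the code of $f\cap(\kappa_i\times\kappa_i)$ for every $i<\lambda$. Thus $\mathrm{ev}(s_f(i),x)=f(x)$ whenever $x,f(x)<\kappa_i$.

Given $f$, put $j(x)=\max(\rho(x),\rho(f(x)))$. All values of $j$ are below $\lambda\le\kappa_0$, so
$$j(x)=\mathrm{ev}\big(s_j(\rho(x)),x\big).$$
Hence $j\in E$. Since $f(x)=\mathrm{ev}(s_f(j(x)),x)$, also $f\in E$. So $E$ contains all unary operations, and Lemma 1(a) finishes the proof. ∎

Let
$$R=\{u{\restriction}\lambda: u\in C\text{ unary}\}\subseteq\kappa^\lambda,\qquad D=\mathrm{Pol}(R).$$
Then $C\subseteq D$. Since $C$ is proper, Claim 1 gives a sequence $s\in\kappa^\lambda\setminus R$. The identity on $\lambda$ belongs to $R$, so no unary operation extending $s$ preserves $R$. Thus $D$ is proper.

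We now code $s$ by its initial segments, a device familiar from recursion theory. For $i<\lambda$, the restriction $s{\restriction}i$ is bounded, because $i<\mathrm{cf}(\kappa)$. Let $y_i$ be its code. The $y_i$ are pairwise distinct.

**Claim 2.** For each $r\in R$, the set $\{i<\lambda:y_i\in\mathrm{ran}(r)\}$ is bounded in $\lambda$.

*Proof.* Otherwise there is $\tau:\lambda\to\lambda$ such that for each $j<\lambda$ we have $r(\tau(j))=y_i$ for some $i>j$. Then
$$s(j)=\mathrm{ev}\big(r(\tau(j)),j\big)\qquad(j<\lambda).$$
Since $\lambda<\kappa$, the function $\tau$ is bounded, so it extends to a member of $C$. So does $r$. Hence $s\in R$, a contradiction. ∎

Let $y$ be a unary operation with $y(i)=y_i$ for all $i<\lambda$. Given any $t:\lambda\to\kappa$, define a unary operation $h$ by $h(y_i)=t(i)$ for $i<\lambda$, and $h=0$ elsewhere.

For $r\in R$, Claim 2 shows that $h\circ r$ takes fewer than $\lambda$ values. It is therefore a bounded partial function with domain $\lambda$, so it belongs to $R$. Hence $h\in D$. Moreover, $h\circ y$ extends $t$.

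By Claim 1, $\langle D\cup\{y\}\rangle=\mathcal O_\kappa$. Since $D$ is proper and contains the orphan $C$, this contradicts Lemma 1(b). Theorem B is proved. ∎

## 5. Martin's Axiom: proof of Theorem C

Let $X=\kappa>\omega$, and let $\mathcal Z$ be a family as in the theorem. We may assume that its members are infinite and that $\omega\in\mathcal Z$. Note that $\kappa\le|\mathcal Z|<\mathfrak c$.

We use two standard consequences of MA [6, Chapter 16]. First, $2^\kappa=\mathfrak c$. Second, any family of fewer than $\mathfrak c$ functions $\omega\to\omega$ is eventually dominated by a single function. In particular, $\mathfrak d_\omega=\mathfrak c$.

For $Z\in\mathcal Z$, fix a bijection $e_Z:\omega\to Z$, with $e_\omega$ the identity. Let $d_Z:X\to\omega$ be the inverse of $e_Z$ on $Z$, and $0$ elsewhere. The *traces* of an $n$-ary operation $F$ on $X$ are the following operations on $\omega$:
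$$F_{Z,Z'}(i_1,\dots,i_n)=d_{Z'}\big(F(e_Z(i_1),\dots,e_Z(i_n))\big)\qquad(Z,Z'\in\mathcal Z).$$

We will build an orphan on $\omega$ and lift it to $X$ using traces. The notions of Section 3 now refer to the base set $\omega$.

**Lemma 6.** Let $\mathfrak S$ be admissible with $|\mathfrak S|<\mathfrak c$, and let $F:X^n\to X$. There are $\varphi:X^n\to\omega$ and $r:\omega\to\omega$ with the following property. If
$$G(\vec x,y)=\begin{cases}F(\vec x)&\text{if }y=r(\varphi(\vec x)),\\0&\text{otherwise,}\end{cases}$$
then $\mathfrak S\cup\{\mathcal P(\mathrm{Esc}(t)):t\text{ is a trace of $\varphi$ or of }G\}$ is admissible.

*Proof.* Let $\sigma$ be a finite sequence from $\mathfrak S$, let $\mathcal Y\subseteq\mathcal Z$ be finite, and let $m<\omega$. By Lemma 4, choose a finite $\sigma$-large set $E=E(\sigma,\mathcal Y,m)$ with $\min E\ge m$ and $\min E\ge d_Z(m)$ for all $Z\in\mathcal Y$. Define the finite set
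$$W(\sigma,\mathcal Y,m)=\bigcup_{Z\in\mathcal Y}e_Z\big[[0,\max E]\big].$$
There are fewer than $\mathfrak c$ pairs $(\sigma,\mathcal Y)$. By eventual domination, there is $r:\omega\to\omega$ such that for each pair, $r(m)\notin W(\sigma,\mathcal Y,m)$ for all sufficiently large $m$.

Let $\mathbb P$ be the ccc poset of finite partial functions from $X^n$ to $\omega$. For $\sigma,\mathcal Y$ as above and $\ell<\omega$, let $\Delta(\sigma,\mathcal Y,\ell)$ consist of the conditions
$$q\cup\big((W^n\setminus\mathrm{dom}\,q)\times\{m\}\big),$$
where $q\in\mathbb P$, $m\ge\ell$, $W=W(\sigma,\mathcal Y,m)$, and

- $r(m)\notin W$;
- $m\ge d_Z(v)$ for all $Z\in\mathcal Y$ and all $v\in\{0\}\cup\mathrm{ran}\,q\cup F[\mathrm{dom}\,q]$.

For a given $q$, all sufficiently large $m$ meet these requirements. So $\Delta(\sigma,\mathcal Y,\ell)$ is dense. Apply MA to these sets and to the $\kappa$ dense sets that ensure totality. We obtain $\varphi:X^n\to\omega$ extending a member of each $\Delta(\sigma,\mathcal Y,\ell)$.

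Fix $\sigma,\mathcal Y,\ell$, and let $q,m,E,W$ come from a member of $\Delta(\sigma,\mathcal Y,\ell)$ that $\varphi$ extends. On $W^n$, the values of $\varphi$ lie in $\mathrm{ran}\,q\cup\{m\}$. On $W^{n+1}$, the values of $G$ lie in $\{0\}\cup F[\mathrm{dom}\,q]$, because $r(m)\notin W$.

Consequently, for $Z,Z'\in\mathcal Y$, both $\varphi_{Z,Z'}$ and $G_{Z,Z'}$ map all tuples from $[0,\max E]$ into $[0,\min E]$. Their escape sets are therefore disjoint from $E$.

Since $E\subseteq[\ell,\omega)$ is $\sigma$-large, these escape sets and a $\sigma$-small set cannot cover $[\ell,\omega)$. As $\sigma,\mathcal Y,\ell$ were arbitrary, the enlarged collection is admissible. ∎

**Proof of Theorem C.**

*Step 1: an orphan on $\omega$.* Enumerate the growth functions on $\omega$ as $(g_\alpha)_{\alpha<\mathfrak c}$, and the operations on $X$ as $(F_\alpha)_{\alpha<\mathfrak c}$. Build a chain of admissible collections as in the proof of Theorem A. At step $\alpha$, first apply Lemma 5 to $g_\alpha$. Then apply Lemma 6 to $F_\alpha$, obtaining $\varphi_\alpha,r_\alpha,G_\alpha$. The collections at step $\alpha$ have size at most $|\alpha|+|\mathcal Z|<\mathfrak c$, so both lemmas apply.

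Let $I$ be the resulting proper ideal. By Corollary 3, $K(I)$ is an orphan on $\omega$. It contains all traces of all $\varphi_\alpha$ and $G_\alpha$. It also contains the constants, because $I$ contains the finite sets. We note:

> $(\dagger)$ Any set of fewer than $\mathfrak c$ operations on $\omega$ is contained in $\langle K(I)\cup\{b\}\rangle$ for some unary $b$.

Indeed, let $b$ eventually dominate $t^+$ for each $t$ in the set. Then $t(\vec x)\le\max(b(\max\vec x),c_t)$ for a suitable constant $c_t$, and downward closure applies.

By $(\dagger)$ and Lemma 1(c), there is an orphan $K\supseteq K(I)$ containing all the *transition maps* $d_{Z'}\circ e_Z$.

*Step 2: lifting to $X$.* For a clone $L\supseteq K$ on $\omega$, let $\widehat L$ be the set of operations on $X$ all of whose traces lie in $L$. This is a clone. The traces of a projection are transition maps applied to one variable. For composition, given $Z$ and $m$-ary operations $H^1,\dots,H^n$, choose $Z''\in\mathcal Z$ containing every $H^i[Z^m]$. Then
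$$\big(F(H^1,\dots,H^n)\big)_{Z,Z'}=F_{Z'',Z'}\big(H^1_{Z,Z''},\dots,H^n_{Z,Z''}\big).$$

For an operation $t$ on $\omega$, define an operation on $X$ by
$$t^*(x_1,\dots,x_n)=t(d_\omega(x_1),\dots,d_\omega(x_n)).$$
The map $t\mapsto t^*$ respects composition, and $(t^*)_{\omega,\omega}=t$. Hence $\widehat L=\mathcal O_X$ implies $L=\mathcal O_\omega$. In particular, $\widehat K$ is proper.

The clone $\widehat K$ contains every $\varphi_\alpha$ and $G_\alpha$. It also contains $d_Z$, $e_Z\circ d_\omega$, and $t^*$ for $t\in K$, since their traces are compositions of transition maps and members of $K$.

*Step 3: $\widehat K$ is an orphan.* Suppose $D\supseteq\widehat K$ is maximal. Then $L=\{t:t^*\in D\}$ is a clone on $\omega$ containing $K$. For $F\in D$, the operation $(F_{Z,Z'})^*$ is a composition of $d_{Z'}$, $F$ and $e_Z\circ d_\omega$, so it lies in $D$. Thus $D\subseteq\widehat L$.

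Choose an operation $H\notin D$. By $(\dagger)$, there is $b$ such that all traces of $H$ lie in $L'=\langle L\cup\{b\}\rangle$. Then
$$\mathcal O_X=\langle D\cup\{H\}\rangle\subseteq\widehat{L'},$$
so $L'=\mathcal O_\omega$. Since $L$ contains the orphan $K$, Lemma 1(b) gives $L=\mathcal O_\omega$.

Therefore $r_\alpha^*\in D$ for all $\alpha$. But
$$F_\alpha(\vec x)=G_\alpha\big(\vec x,\;r_\alpha^*(\varphi_\alpha(\vec x))\big),$$
so every $F_\alpha$ lies in $D$. This contradicts the properness of $D$. Hence $\mathrm{Cl}(X)$ is not dually atomic.

*Independence.* Start with a model $V$ of GCH and any singular cardinal $\kappa$, for instance $\aleph_\omega$. By Theorem B, $\mathrm{Cl}(\kappa)$ is dually atomic in $V$. By the Solovay–Tennenbaum theorem [6, Chapter 16], some ccc extension satisfies MA and $\mathfrak c=\kappa^{++}$.

This extension has the same cardinals and cofinalities as $V$. By the ccc, each of its countable subsets of $\kappa$ is contained in a countable subset of $\kappa$ from $V$. There are at most $\kappa^+$ of the latter. So the first part of the theorem applies, and $\mathrm{Cl}(\kappa)$ is not dually atomic in the extension. ∎

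## 6. An explicit clone: proof of Theorem D

A *Q-point* is a nonprincipal ultrafilter $U$ on $\omega$ such that, for every partition of $\omega$ into finite intervals, some member of $U$ meets each interval at most once.

Every clone $D\supseteq\mathcal B$ contains $\mathcal M$, so it is downward closed. It is also closed under $h\mapsto h^+$, as in [4]. Indeed, on $\omega$ the supremum defining $h^+$ is attained, so $h^+(x)=\max(x,h(\vec y(x)))+1$ for a tuple $\vec y$ of unary members of $\mathcal M$.

**A maximal clone gives a Q-point.** Let $D\supseteq\mathcal B$ be maximal. Choose a growth function $g\notin D$, and put $b_0=0$ and $b_{n+1}=g(b_n)$. For each growth function $h\in D$, let
$$A_h=\{n:h(b_n)<b_{n+1}\}.$$

Each $A_h$ is infinite. Otherwise, for some constant $c$, the function $h'=h+c\in D$ would satisfy $h'(b_n)\ge b_{n+1}$ for all $n$. For $b_n\le x<b_{n+1}$ we would get $h'(h'(x))\ge b_{n+2}\ge g(x)$, and hence $g\in D$.

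Since $A_{\max(h_1,h_2)}=A_{h_1}\cap A_{h_2}$, some nonprincipal ultrafilter $U$ contains every $A_h$. We show that $U$ is a Q-point.

Given an interval partition, let $e(n)$ be the last element of the interval containing $n$. Choose a unary $f$ with $f(b_n)=b_{e(n)}+1$ for all $n$. By maximality, $f$ is given by a term of depth at most $d$ over $H\cup\{g\}$, for some $d\ge1$ and some finite $H\subseteq D$. Choose a growth function $h\in D$ above $t^+$ for every $t\in H$.

For $n\in A_h$, all members of $H\cup\{g\}$ map tuples from $[0,b_n]$ into $[0,b_{n+1}]$. So if $n_0<\dots<n_d$ lie in $A_h$, induction on depth gives $f(b_{n_0})\le b_{n_d}$. This means that $n_d>e(n_0)$.

Thus $A_h$ has at most $d$ points in each interval. It is a union of $d$ sets that each meet every interval at most once, and one of these sets belongs to $U$.

**A Q-point gives a maximal clone.** Let $U$ be a Q-point. Let $D$ consist of the operations $f$ such that for every $k$ there is $m$ with
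$$\{n: f\text{ maps all tuples from }[0,n^2+k]\text{ into }[0,n^2+m]\}\in U.$$
This is a clone containing $\mathcal B$. Let $g(x)$ be the least square greater than $x$. Since $g(n^2)=n^2+2n+1$, we have $g\notin D$. By Lemma 1(b) and downward closure, it suffices to show that every growth function $f$ lies in $\langle D\cup\{g\}\rangle$.

Choose consecutive finite intervals $J_0,J_1,\dots$ partitioning $\omega$, such that $f(n^2)\le(\min J_{i+2})^2$ for all $n\in J_i$. Take a member of $U$ meeting each $J_i$ at most once. Restricting it to the even-numbered or to the odd-numbered intervals, we get $A\in U$ with
$$f(n^2)\le(n')^2\quad\text{whenever }n<n'\text{ are in }A.$$

Let $n(x)$ be the least $n\in A$ with $x<(n+1)^2$, and put $u(x)=\max(x,n(x)^2)$. If $n\in A$ and $k\le2n$, then $u$ maps $[0,n^2+k]$ into itself. Hence $u\in D$. The function $v=g\circ u$ satisfies $v(x)=(n(x)+1)^2$.

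Fix $x$, and let $n_1=n(x)<n_2<n_3$ be consecutive elements of $A$. Then $x<n_2^2$, so
$$f(x)\le f(n_2^2)\le n_3^2<(n_3+1)^2=v(v(v(x))).$$
By downward closure, $f\in\langle D\cup\{g\}\rangle$. ∎

## 7. A remaining question

Theorems A and B decide dual atomicity for every infinite cardinal except the singular cardinals that are not strong limits. Theorem C shows that it can fail at such cardinals. I do not know whether it must fail there.

**Question.** Does ZFC prove that, for infinite $X$, the lattice $\mathrm{Cl}(X)$ is dually atomic only if $|X|$ is a singular strong limit cardinal?
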